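\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pu}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\begin{document}

\title{\textbf{The manifold of all pure states and the simplex of invariant states of the Ising model on a Cayley tree}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pure states of the Ising model on a Cayley tree form a Hilbert cube between
the spin-glass and the critical temperatures, and a copy of Hilbert space below
the spin-glass temperature. At every subcritical temperature the invariant Gibbs
states form the Poulsen simplex.
\end{abstract}

\section{Introduction}

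We consider the nearest-neighbor Ising ferromagnet in zero field on the Cayley
tree $\T^k$. Its pure Gibbs states have so far been found one family at a time.
Here we study the space of all of them.

Below the critical temperature $T_c$ the states $\mu^+$ and $\mu^-$ are distinct
and pure. Bleher and Ganikhodzhaev \cite{BG} joined them by a one-parameter
family of pure states with an interface, and Rozikov and Rakhmatullaev \cite{RR}
found the weakly periodic states. Gandolfo, Ruiz and Shlosman \cite{GRS}
attached a low-temperature pure state to every sufficiently sparse set of
frustrated bonds, and wondered whether the list was then complete. Their
construction was extended in \cite{CKL}.

The free state $\mu^0$ is pure down to the spin-glass temperature $T_{SG}$, and
not below it \cite{BRZ}. Below $T_{SG}$ it has uncountably many pure components.
This was shown at low temperatures in \cite{GMRS}, and in the whole range in
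\cite{JL}.

One can also ask for all the automorphism-invariant Gibbs states. On
$\mathbb{Z}^{\nu}$, and on every amenable transitive graph, they form the
segment $[\mu^-,\mu^+]$, see \cite{Bo,Ra}. On the tree the free state lies
outside this segment. As far as we know, the invariant simplex has not been
identified at any $T<T_c$.

In what follows we determine, for every $k\geq2$ and every $T<T_c$, the space of
pure states up to homeomorphism and the simplex of invariant states up to affine
homeomorphism. The former changes its type exactly at $T_{SG}$. The latter is
always the Poulsen simplex: every invariant Gibbs state is a limit of ergodic
ones.

\section{All limit states}

Let $\T^k=(V,E)$, $k\geq2$, be the tree in which every vertex has $d=k+1$
neighbors. Fix a root $0$. We write $|x|$ for the distance from $x$ to $0$, and
$V_n$ for the ball of radius $n$. For $x\neq0$, the \textit{branch} $\T_x$
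consists of $x$ and its descendants. The coupling is $1$, $\beta=1/T$ and
$\theta=\tanh\beta$. The temperatures $T_c$ and $T_{SG}$ are defined by
$k\theta=1$ and $k\theta^2=1$. For $T\geq T_c$ the Gibbs state is unique, so we
always assume $T<T_c$. Spaces of measures carry the weak topology.

Put
\[
f(t)=\operatorname{artanh}(\theta\tanh t)
=\frac12\log\frac{\cosh(t+\beta)}{\cosh(t-\beta)}.
\]
This function is odd and increasing, it is strictly concave on $[0,\infty)$, and
$f'(0)=\theta$. Hence $kf$ has three fixed points $0,\pm h^*$, and
$kf'(h^*)<1$. A \textit{boundary law} is a family of fields $h_{xy}$, indexed by
the oriented bonds, such that
\begin{equation}
h_{xy}=\sum_{z\sim x,\ z\neq y}f(h_{zx}). \label{law}
\end{equation}
Necessarily $|h_{xy}|\leq h^*$. A boundary law defines a Gibbs state $\mu_h$,
whose marginal on a finite connected set $\Lambda$ is proportional to
\begin{equation}
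\exp\Big(\beta\sum_{\{x,y\}\in E,\ x,y\in\Lambda}\sigma_x\sigma_y
+\sum_{x\in\Lambda,\ z\notin\Lambda,\ z\sim x}f(h_{zx})\sigma_x\Big). \label{marg}
\end{equation}
The state $\mu_h$ is a Markov chain, and for $x\sim y$
\begin{equation}
\mu_h(\sigma_x=1\mid\sigma_y=1)-\mu_h(\sigma_x=1\mid\sigma_y=-1)
=f'(h_{xy})\leq\theta. \label{step}
\end{equation}
Every pure state is of the form $\mu_h$. These facts are classical, see
\cite{Z} and \cite[Chapter 12]{Ge}.

The map $h\mapsto\mu_h$ is continuous and injective, so we identify $h$ with
$\mu_h$. Let $\M$ be the compact space of all boundary laws, and let
$\Pu\subseteq\M$ be the set of pure states.

As in \cite{GRS}, for $D\subseteq E$ let $\sigma^{D\pm}$ be the two
configurations whose set of frustrated bonds is $D$. Let $\mu^{D\pm}$ be the
limit of the states in $V_n$ with boundary condition $\sigma^{D\pm}$, when this
limit exists. We call such states \textit{limit states}.

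\begin{theorem}
\label{Cube} The set of limit states is $\M$. It is homeomorphic to the Hilbert
cube $Q=[-1,1]^{\N}$, and the pure states are dense in it.
\end{theorem}

\section{All pure states and all invariant states}

\begin{theorem}
\label{Pure}
\begin{enumerate}
\item[(a)] If $T_{SG}\leq T<T_c$, then $\Pu=\M$. Thus the pure states form a
Hilbert cube, and the simplex of all Gibbs states is affinely homeomorphic to
the simplex of probability measures on $Q$.
\item[(b)] If $T<T_{SG}$, there is a homeomorphism of $\M$ onto $[-1,1]^{\N}$
which takes $\Pu$ onto $(-1,1)^{\N}$. In particular, $\Pu$ is homeomorphic to
the Hilbert space $\ell^2$.
\item[(c)] If a limit state is not pure, then its decomposition into pure states
has no atoms.
\end{enumerate}
\end{theorem}

The equality $\Pu=\M$ for $T>T_{SG}$ can also be extracted from the spectral gap
bounds of \cite{BKMP,MSW}. The short proof below covers $T=T_{SG}$ as well.

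Call a measure \textit{invariant} if all automorphisms of $\T^k$ preserve it,
and \textit{ergodic} if moreover every almost surely invariant event has
probability $0$ or $1$. By \cite{LOS} there is, up to affine homeomorphism, only
one metrizable Choquet simplex with more than one point whose extreme points are
dense. It is called the \textit{Poulsen simplex}.

\begin{theorem}
\label{Poulsen} For every $T<T_c$ the ergodic Gibbs states are dense among the
invariant Gibbs states. The invariant Gibbs states therefore form the Poulsen
simplex.
\end{theorem}

\section{Examples and comments}

\begin{enumerate}
\item Every compact subset of $\ell^2$ is nowhere dense. By Theorem
\ref{Pure}(b) and Baire's theorem, countably many compact families can never
exhaust the pure states below $T_{SG}$. This applies to the family of \cite{BG},
and to any closed family controlled by one uniformly convergent cluster
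expansion, such as that of \cite{GRS}. So no list of this kind is complete.

\item Below $T_{SG}$ the Gibbs simplex is neither a Bauer simplex (since $\Pu$
is not closed) nor the Poulsen simplex. Indeed, by Theorem \ref{Pure}(c) no
nontrivial finite or countable mixture of pure states is a limit of pure states.
For $h\equiv0$, part (c) recovers the glassiness of the free state
\cite{GMRS,JL}.

\item The homeomorphisms above come from general theorems of
infinite-dimensional topology and are not explicit. Lemma \ref{Info} gives an
exact test for the purity of a given boundary law, but the test involves a
limit. We do not obtain a criterion in closed form below $T_{SG}$. None is known
even for homogeneous asymmetric binary chains, where the second-eigenvalue
criterion can fail \cite{Mo}.

\item The extreme points of the Poulsen simplex form a copy of $\ell^2$, and
every metrizable Choquet simplex is one of its closed faces \cite{LOS}. So at
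every $T<T_c$ one can deform $\mu^-$ continuously into $\mu^+$ through ergodic
Gibbs states, and every intermediate magnetization is attained by an ergodic
state. Only three invariant states belong to $\M$, namely $\mu^+$, $\mu^-$ and
$\mu^0$.

\item On a tree the signs of the couplings can be gauged away. Hence Theorems
\ref{Cube} and \ref{Pure} also describe the antiferromagnet and every
realization of the $\pm1$ spin glass.

\item It was conjectured in \cite{GRS} that for $k=4$ a dimer covering $\bar D$
gives the highest free energy. This fails at low temperatures. Let $D$ consist
of $\bar D$ and a maximal family of further bonds with mutual distances at least
$8$. A connected set of $n$ sites has $3n+2$ boundary bonds, of which at most
$n+1+n/4$ lie in $D$. Flipping it therefore costs energy at least $n$. So
$\sigma^{D+}$ is a ground state, and it obeys a Peierls bound of the kind on
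which the construction of \cite{GRS} rests. Its energy in $V_n$ exceeds that of
$\sigma^{\bar D+}$ by at least $c|V_n|$, with $c>0$ and $n$ large. The two free
energies are within $T|V_n|\log2$ of these energies.

\item We leave two questions open. Are the simplices of all Gibbs states at two
temperatures below $T_{SG}$ affinely homeomorphic? Can the approximating states
in Theorem \ref{Poulsen} be taken to be averages of periodic boundary laws?
\end{enumerate}

\section{The proofs}

For $x\neq0$ write $h_x=h_{xy}$, where $y$ is the parent of $x$. These
\textit{inward} fields determine all the others, and they are subject only to
\begin{equation}
h_x=\sum_{z\text{ child of }x}f(h_z). \label{in}
\end{equation}
Thus $\M=\B^{d}$, where $\B$ is the space of solutions of (\ref{in}) on one
branch.

Given a configuration $\sigma$, put $H_x^{(n)}=\beta\sum_z\sigma_z$ for
$|x|=n-1$, the sum being over the children of $x$. Define $H_x^{(n)}$ for
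$0<|x|<n-1$ by (\ref{in}). The state in $V_{n-1}$ with boundary condition
$\sigma$ has marginals of the form (\ref{marg}) with these inward fields. If
$\sigma$ is sampled from a Gibbs state, these states converge almost surely to a
pure state, whose law is the extremal decomposition \cite[Chapter 7]{Ge}. The
marginal on a bond determines the two fields on it. Therefore
$H_x=\lim_nH_x^{(n)}$ exists $\mu_h$-almost surely, and the law of the random
boundary law $H$ is the decomposition of $\mu_h$.

The first lemma uses the symmetrized relative entropy, as in \cite{FK,PP}.

\begin{lemma}
\label{Info} Let $h\in\M$. Put $L_x=H_x-h_x$ and
\[
I_x=\sum_{s=\pm1}\mu_h(L_x\tanh L_x\mid\sigma_x=s).
\]
The state $\mu_h$ is pure if and only if $I_x=0$ for all $x\neq0$. The numbers
$I_x$ are uniformly bounded, and for some $c=c(k,\beta)>0$
\begin{equation}
I_x\leq\sum_{z\text{ child of }x}\theta f'(h_z)\,(I_z-cI_z^2),
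\qquad 0\leq cI_z\leq1. \label{rec}
\end{equation}
\end{lemma}

\begin{proof}
Purity means that $H=h$ almost surely, which gives the first claim. Also
$|L_x|\leq2k\beta$.

It suffices to prove (\ref{rec}) with $H^{(n)}$ in place of $H$, for
$n\geq|x|+2$. Let $P_x^{\pm}$ be the law, given $\sigma_x=\pm1$, of the spins of
$\T_x$ at distance $n$ from the root. By Bayes' formula
$P_x^+/P_x^-=e^{2L_x}$. Hence $P_x^+-P_x^-=(P_x^++P_x^-)\tanh L_x$, and
$I_x=\int L_x\,d(P_x^+-P_x^-)$. Now
$L_x=\sum_z[f(h_z+L_z)-f(h_z)]$, so the Markov property and (\ref{step}) give
\[
I_x=\sum_zf'(h_z)\int[f(h_z+L_z)-f(h_z)]\tanh L_z\;d(P_z^++P_z^-).
\]
For $|L|\leq2k\beta$ and a suitable $c>0$ we have
\[
|f(t+L)-f(t)|\leq2f(|L|/2)\leq\theta|L|(1-2cL^2).
\]
Finally, $L^3\tanh L\geq(L\tanh L)^2$, and the measure $P_z^++P_z^-$ has mass
$2$. So Cauchy--Schwarz gives $\int L_z^3\tanh L_z\geq I_z^2/2$. This proves the
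first inequality in (\ref{rec}). The second holds after decreasing $c$.
\end{proof}

Put $u^*=f(h^*)=h^*/k$, and call a vertex \textit{saturated} if its inward field
is $\pm h^*$. The descendants of a saturated vertex are saturated. Given a field
$t\in[-h^*,h^*]$ at a vertex, give its $i$-th child the field $f^{-1}(u_i)$,
where $u_i$ is the point of $[-u^*,u^*]$ nearest to $t+(k+1-2i)u^*$. Then
$\sum_iu_i=t$, and at most one child is not saturated. Iterating, we get an
element $\Gamma(t)\in\B$ which depends continuously on $t$. This is the family
of \cite{BG}.

For $h\in\B$, let $R_nh$ coincide with $h$ in the generations $0,\ldots,n$ of
the branch, and be continued by $\Gamma$ from each vertex of generation $n$. The
maps $R_n$ are continuous and converge uniformly to the identity. We let them
act on $\M=\B^d$ factor by factor.

\begin{lemma}
\label{Ret} $R_n\M\subseteq\Pu$.
\end{lemma}

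\begin{proof}
On a saturated branch (\ref{rec}) gives $\sup I\leq k\theta f'(h^*)\sup I$, so
$I=0$ there. Beyond generation $n$ every vertex $x$ has at most one unsaturated
child $z$, so either $I_x=0$ or $I_x\leq\theta^2I_z$. Since $I$ is bounded,
$I_x=0$. By (\ref{rec}), $I$ vanishes in the earlier generations too.
\end{proof}

We need three results from topology; see \cite{vM} for background. All spaces in
them are compact metric, and all maps are continuous. A closed set
$A\subseteq X$ is a \textit{Z-set} if the identity of $X$ is a uniform limit of
maps into $X\setminus A$.

\begin{itemize}
\item[(T1)] (Hanner \cite{Ha}.) Let $X$ be contractible. Suppose that for every
$\varepsilon>0$ a homotopy with tracks of diameter less than $\varepsilon$ joins
the identity to a map which factors through a finite-dimensional cube. Then $X$
is an absolute retract.

\item[(T2)] (Toru\'nczyk \cite{To}.) An absolute retract is homeomorphic to $Q$
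if its identity can be uniformly approximated by pairs of maps with disjoint
images.

\item[(T3)] (Kroonenberg \cite{Kr}.) Let $N\subset Q$ be $\sigma$-compact, and
let the identity be a uniform limit of maps into $Q\setminus N$. Suppose that
$N$ contains copies $M_1\subset M_2\subset\cdots$ of $Q$, each a Z-set in the
next, and that there are maps $Q\to M_i$ converging uniformly to the identity.
Then some homeomorphism of $Q$ takes $Q\setminus N$ onto $(-1,1)^{\N}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{Cube}]
The fields $H^{(n)}$ are bounded and satisfy (\ref{in}), so every limit state
belongs to $\M$. Conversely, let $h\in\M$, let $n$ be large, and put
$m=\lfloor\sqrt n\rfloor$. For $|x|=m$, turn the spins of $\T_x$ at distance $n$
from the root from $-1$ to $+1$, one at a time. The field $H_x^{(n)}$ goes from
below $-h^*$ to above $h^*$, in steps of at most $2\beta\theta^{n-1-m}$. Stop
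when it is within one step of $h_x$. Then
$|H_y^{(n)}-h_y|\leq2\beta k^m\theta^{n-1-m}$ for all $0<|y|\leq m$, and this
bound tends to $0$. Different $n$ involve disjoint sets of spins, so a single
configuration generates $\mu_h$.

The density of $\Pu$ follows from Lemma \ref{Ret}.

Next we show that $\B$ is an absolute retract. For $s=n+\alpha$ with
$0\leq\alpha\leq1$, let $R_sh$ coincide with $h$ up to generation $n$. At a
vertex $z$ of generation $n+1$ let its field be
\[
f^{-1}\big(\alpha f(h_z)+(1-\alpha)f((R_nh)_z)\big),
\]
and continue by $\Gamma$. The relation (\ref{in}) is preserved. With $R_\infty$
the identity, $R_sh$ is continuous in $(s,h)\in[0,\infty]\times\B$. The homotopy
$(R_s)_{s\geq n}$ does not change the generations $0,\ldots,n$, and $R_n$
factors through $[-h^*,h^*]^{k^n}$. The case $n=0$ shows that $\B$ is
contractible. So (T1) applies.

Fix an infinite ray from the root, and put arbitrary elements of $\B$ on the
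branches attached to it. Along the ray, (\ref{in}) expresses each field through
the next one by a $\theta$-contraction of $[-h^*,h^*]$. So the fields on the ray
exist, are unique, and depend continuously on the data. The same argument
applies inside one branch. Therefore
\begin{equation}
\M\cong\B^{\N}\cong\B. \label{prod}
\end{equation}
Setting one distant coordinate of $\B^{\N}$ equal to either of two fixed values
gives two maps close to the identity with disjoint images. By (T2), all three
spaces are homeomorphic to $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Pure}]
(a) Let $I^*=\sup_xI_x$. If $k\theta^2\leq1$, then (\ref{rec}) gives
$I^*\leq\max_{0\leq I\leq I^*}(I-cI^2)$, which forces $I^*=0$. So $\Pu=\M$. The
barycenter map from the probability measures on $\M$ to the Gibbs states is then
a continuous affine bijection of compact sets.

(b) Let $k\theta^2>1$, and suppose that the inward fields vanish on a branch
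$\T_x$. Given $\sigma_x$, the spins of $\T_x$ then form the symmetric chain with
correlation $\theta$. Their sum over the $n$-th generation has mean
$(k\theta)^n\sigma_x$ and second moment $O((k\theta)^{2n})$. So $\sigma_x$ stays
correlated with the distant spins, and $\mu_h$ is not pure. (This is the usual
Kesten--Stigum argument.)

We apply (T3) to $N=\M\setminus\Pu$. This set is $\sigma$-compact, because the
extreme points of a metrizable compact convex set form a $G_\delta$. The maps
$R_n$ avoid it. In the coordinates (\ref{prod}), let
$M_i=\B^i\times\{0\}\times\{0\}\times\cdots$. Every law in $M_i$ vanishes on
some branch, so $M_i\subset N$. Each $M_i$ is a copy of $Q$. It is a Z-set in
$M_{i+1}$, since a point is a Z-set in $Q$. The projections $\M\to M_i$ converge
uniformly to the identity. So (T3) gives the required homeomorphism. Finally,
$(-1,1)^{\N}\cong\ell^2$ by Anderson's theorem \cite{An}.

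(c) Suppose that $\mu_h(H=h')=w>0$ for some $h'$. Let $A_x$ be the event that
the inward fields of $H$ and $h'$ agree on $\T_x$, and put
$q_x^{\pm}=\mu_h(A_x^c\mid\sigma_x=\pm1)$. The event $A_x$ depends only on the
spins strictly below $x$. Their two conditional laws have ratio between
$e^{-4k\beta}$ and $e^{4k\beta}$, so $q_x^{\pm}\leq e^{4k\beta}q_x^{\mp}$. Given
the spins in $V_n$, the events $A_x$ with $|x|=n$ are independent. Hence
$w\leq\exp(-\sum_{|x|=n}\min q_x^{\pm})$, and
\[
\sum_{|x|=n}\mu_h(A_x^c)\leq e^{4k\beta}\log(1/w).
\]
For fixed $y$, the relation (\ref{in}) gives
\[
|H_y-h'_y|\leq2h^*\theta^{n-|y|}\sum_{|x|=n}\mathbf{1}_{A_x^c}.
\]
The expectation of the right side tends to $0$. So $H=h'$ almost surely, and
$\mu_h$ is pure.
\end{proof}

We turn to Theorem \ref{Poulsen}. The plan is to glue several random boundary
laws together along a sparse set of bonds. Sparse gluing is a familiar source of
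Poulsen simplices on trees, see e.g.\ \cite{Bw}. The difficulty here is that
(\ref{law}) must hold exactly. Two laws can be glued only at a bond where both
of their fields agree, and two given random laws will usually have no such bond.
We therefore construct a third random law which connects them.

Call $f(h_{zx})$ the \textit{message} from $z$ to $x$. The \textit{star} at $x$
is the vector $(p_1,\ldots,p_d)\in[-u^*,u^*]^d$ of the messages it receives. Put
\[
a=\sum_ip_i,\qquad q_i=f(a-p_i),\qquad b_i=q_i+f^{-1}(p_i).
\]
Here $a$ is the total field at $x$, $q_i$ is the message sent along the $i$-th
bond, and $b_i$ is the total field at its other end. The pair $(a,b_i)$ is the
\textit{type} of the $i$-th half-bond.

Since $a=p_i+f^{-1}(q_i)$ and $f$ is a contraction, the type determines
$(p_i,q_i)$. Reversing the type to $(b_i,a)$ exchanges $p_i$ and $q_i$. So a
boundary law is the same thing as an assignment of stars to the vertices in
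which the two halves of every bond have mutually reversed types.

We also use the coordinates $a$ and $\xi_i=p_i-a/d$, where $\sum_i\xi_i=0$. In
these coordinates $b_i=B(a,\xi_i)$ for a smooth function $B$ with
\begin{equation}
\partial_\xi B\geq\kappa:=\theta^{-1}-\theta>0. \label{kappa}
\end{equation}

For a finite signed measure $m$ on stars, let $\partial m$ be the sum of its $d$
images under the type maps. For measures on types, write $\rho\sim\rho'$ if
$\rho-\rho'$ is symmetric under reversal. Call $m$ \textit{balanced} if
$\partial m\sim0$.

The star law of an invariant measure on $\M$ is balanced. Conversely, a balanced
probability measure $m$, symmetrized over the order of the $d$ bonds, is the
star law of an invariant measure. To obtain it, sample the star at the root from
$m$. Then sample each further star from $m$, conditioned on the required type of
the half-bond facing its parent. Balance makes this Markov chain independent of
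the choice of the root.

Finally, call a Borel set $A$ of types \textit{compatible} with a positive
measure $m$ if $A$ is symmetric and, for $m$-almost every star, either all of
its types lie in $A$ or none does.

\begin{lemma}
\label{Connect} Let $\tilde m$ be a finite positive measure with compact support
in $(-u^*,u^*)^d$. There is a finite balanced measure $\hat m\geq\tilde m$ with
the following property: if $A$ is compatible with $\hat m$, then $A$ or its
complement is $\partial\tilde m$-null.
\end{lemma}

\begin{proof}
\textit{Step 1: pushing.} Let $\rho$ be a positive measure on types with
$|p|,|q|<u^*$. To a half-bond of type $(a,b)$ attach a star one of whose
half-bonds has type $(b,a)$. The only constraint on the other $k$ messages
received by this star is that their sum be $f^{-1}(p)$. Let $m$ be the resulting
measure on stars, and let $\rho'$ be the measure of the types of their $k$ other
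half-bonds. Then $\rho'$ has mass $k\|\rho\|$, and
\[
\rho+\partial m\sim\rho'.
\]
Moreover, if $A$ is compatible with $m$ and $\rho'$ is carried by $A$, then so
is $\rho$. We call this operation a \textit{push}.

In an \textit{even} push the $k$ messages are equal, so that
\[
p'=f^{-1}(p)/k,\qquad q'=f(q+(k-1)p').
\]
The map $p\mapsto p'$ is inverse to $p\mapsto f(kp)$, whose fixed point $0$ is
repelling. Also $|q'|\leq\theta|q|+k|p'|$. So the iterates of $(p,q)$ tend to
$(0,0)$, uniformly on compact subsets of $(-u^*,u^*)^2$.

In a \textit{noisy} push we add to the $k$ equal messages a vector distributed
uniformly in a small ball of the hyperplane of zero sum. This hyperplane has
dimension $k-1\geq1$. By (\ref{kappa}), each new far field $b'$ has a bounded
conditional density given the old type. The new type is $(b,b')$. So after two
noisy pushes the measure has a bounded density in the plane.

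\medskip
\textit{Step 2: an almost balanced measure.} Measure all fields in units of a
small number $\varepsilon$. This replaces $f(t)$ by
$f(\varepsilon t)/\varepsilon$. As $\varepsilon\to0$, this function and its
inverse converge to linear maps, together with their derivatives, uniformly on
compact sets. All constants in Steps 2--4 are independent of small
$\varepsilon$. In the limit,
\[
B(a,\xi)=\lambda a+\kappa\xi,\qquad
\lambda=\frac{1+k\theta^2}{d\theta}=1-\frac{(k\theta-1)(1-\theta)}{d\theta}.
\]
Since $T<T_c$, we have $0<\lambda<1$.

Define $\gamma>0$ by $\lambda^2+\kappa^2\gamma^2k/d=1$. Let $m_0$ be Lebesgue
measure on the ellipsoid of stars
\[
W=\Big\{a^2+\gamma^{-2}\sum_i\xi_i^2\leq1\Big\}.
\]
In the coordinates $(a,\xi/\gamma)$ this is the unit ball, and at
$\varepsilon=0$ both $a$ and $b_i$ are scalar products with unit vectors. A
reflection exchanges these two vectors. So $m_0$ is balanced at $\varepsilon=0$.

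For $\varepsilon>0$, the measure $\partial m_0$ is the image of a fixed
integrable density under the diffeomorphism $(a,\xi)\mapsto(a,B(a,\xi))$, which
converges in $C^1$ to its linear limit. So $\partial m_0$ converges in total
variation to a symmetric measure. Subtracting the minimum of $\partial m_0$ and
its reversal, we get
\begin{equation}
\partial m_0\sim\rho_\varepsilon,\qquad\rho_\varepsilon\geq0,\qquad
\|\rho_\varepsilon\|\to0, \label{almost}
\end{equation}
where $\rho_\varepsilon$ is carried by $[-2,2]^2$.

\medskip
\textit{Step 3: a signed correction.} We claim that there are $r>0$ and $C$ with
the following property. If $\rho$ has a density bounded by $1$ and supported in
$U=[-r,r]^2$, then $\rho+\partial m'\sim0$ for some signed measure $m'$ with
$|m'|\leq Cm_0$.

Choose $b_0>0$ so small that, with $\ell=5b_0/\kappa$, the stars with
$|a|\leq2b_0$ and all $|\xi_i|\leq2\ell$ lie in the interior of $W$. Let
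$K(a,\cdot)$ be the inverse of $B(a,\cdot)$. As $\varepsilon\to0$ it converges
to $(b-\lambda a)/\kappa$. Put $J=[b_0-r,b_0+r]$ and
$K_0=(1-\lambda)b_0/\kappa>0$. Choose $r<b_0/2$ so small that, for small
$\varepsilon$,
\[
K\geq\frac{b_0}{2\kappa}\ \text{ on }[-r,r]\times J,\qquad
|K/K_0-1|\leq\frac14\ \text{ on }J\times J.
\]

We first find a bounded symmetric function $s$ such that
\begin{equation}
\int K(a,b)\,(\rho+s)(a,b)\,db=0\quad\text{for all }a. \label{mom}
\end{equation}
Take $s(a,b)=\alpha(a)\mathbf{1}_J(b)+\mathbf{1}_J(a)\alpha(b)$, with $\alpha$
supported in $[-r,r]\cup J$. For $|a|\leq r$, equation (\ref{mom}) reads
$\alpha(a)\int_JK(a,b)\,db=-\int K\rho\,db$, and it determines a bounded
$\alpha$ there. For $a\in J$ it reads
\[
\alpha(a)\int_JK(a,b)\,db+\int_JK(a,b)\alpha(b)\,db
=-\int_{-r}^rK(a,b)\alpha(b)\,db.
\]
Divide by $K_0|J|$. The operator on the left is then within $1/2$, in the norm
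of $L^\infty(J)$, of $\alpha\mapsto\alpha+\bar\alpha$, where $\bar\alpha$ is the
average over $J$. The latter operator has the inverse
$\phi\mapsto\phi-\bar\phi/2$, of norm at most $3/2$. So the equation has a
uniformly bounded solution.

In the coordinates $(a,\xi)$, the measure $-(\rho+s)$ has a bounded density
$g(a,\xi)$, supported in $|a|\leq2b_0$, $|\xi|\leq\ell$. By (\ref{mom}),
$\int\xi g(a,\xi)\,d\xi=0$. It remains to find, for each $a$, a bounded signed
density on the hyperplane $\sum\xi_i=0$ whose $d$ marginals add up to
$g(a,\cdot)$.

Use $\xi_1,\ldots,\xi_{d-1}$ as coordinates. Let $w$ be a smooth even
probability density supported in $[-\ell/d,\ell/d]$. All marginals of
$w(\xi_1)\cdots w(\xi_{d-1})$ are even and supported in $[-\ell,\ell]$. Using a
bounded multiple of this density, we reduce to the case
$\int g\,d\xi=\int\xi g\,d\xi=0$. Then $g=G''$ with $G$ supported in
$[-\ell,\ell]$, and we take the density
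\[
\partial_1(\partial_1-\partial_2)\big[G(\xi_1)w(\xi_2)\cdots w(\xi_{d-1})\big].
\]
(Here we use $d\geq3$.) Integrate by parts against a test function of $\xi_i$.
For $i=1$ we get the marginal $G''=g$. For $1<i<d$ the test function is killed
by $\partial_1$, and for $i=d$ by $\partial_1-\partial_2$, so the other
marginals vanish. The density is uniformly bounded, measurable in $a$, and
supported in $W$. This proves the claim.

\medskip
\textit{Step 4: an exactly balanced measure.} Let $\rho\geq0$ be carried by
$[-2,2]^2$. At $\varepsilon=0$ the even push is linear, with eigenvalues
$1/(k\theta)$ and $\theta$. So for all small $\varepsilon$, a fixed number of
even pushes followed by two noisy pushes turns $\rho$ into a density on $U$,
bounded by a constant times $\|\rho\|$. Let $m^+\geq0$ be the sum of the
measures on stars used in these pushes. By Step 3,
\begin{equation}
\rho+\partial(m^++m')\sim0,\qquad|m'|\leq C_1\|\rho\|\,m_0. \label{absorb}
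\end{equation}
Now fix $\varepsilon$ so small that $C_1\|\rho_\varepsilon\|\leq1/2$, and apply
(\ref{absorb}) to $\rho_\varepsilon$. By (\ref{almost}), the measure
$m_*=m_0+m^++m'$ is balanced, and $m_*\geq m_0/2$.

\medskip
\textit{Step 5: conclusion.} Let $\rho=\partial\tilde m$. By Step 1, finitely
many even pushes bring $\rho$ into the rescaled square $[-2,2]^2$. Continuing as
in Step 4, we obtain a new sum of pushes $m^+\geq0$ and a new signed measure
$m'$, bounded by a multiple of $m_0$, with
$\partial(\tilde m+m^++m')\sim0$. Put
\[
\hat m=\tilde m+m^++(m'+Nm_*),
\]
where $N$ is so large that $m'+Nm_*\geq m_0$. This measure is balanced.

Let $A$ be compatible with $\hat m$, hence with $m_0$ and $m^+$. Under $m_0$ the
triple $(a,b_1,b_2)$ has a positive density on $[-r,r]^3$, by the choice of
$b_0$. So $\mathbf{1}_A(a,b_1)=\mathbf{1}_A(a,b_2)$ almost everywhere there.
Since $A$ is symmetric, $\mathbf{1}_A$ is almost everywhere constant on $U$.
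Passing to the complement if necessary, suppose that this constant is $1$. The
last pushed measure has a density on $U$, so it is carried by $A$. Going back
through the pushes, we find that $\partial\tilde m$ is carried by $A$.
\end{proof}

Lemma \ref{Connect} does not reach the point masses $\delta_\pm$ at the laws
$h\equiv\pm h^*$. The next lemma disposes of them.

\begin{lemma}
\label{Plus} The measures $\delta_+$ and $\delta_-$ are limits of ergodic
measures on $\M$ different from $\delta_\pm$.
\end{lemma}

\begin{proof}
Color the vertices by the stationary Markov chain $c_x=\pm1$ which passes from
$+$ to $-$ with a small probability $\alpha$, and from $-$ to $+$ with a small
probability $\alpha'$. This coloring is invariant and mixing. Put
$w^{(0)}_{xy}=u^*$ and
\[
w^{(j+1)}_{xy}=f\Big(\sum_{z\sim x,\ z\neq y}\tilde w^{(j)}_{zx}\Big),
\]
where $\tilde w_{zx}=w_{zx}$ if $c_z=c_x$, and $\tilde w_{zx}=-u^*$ otherwise.
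These numbers decrease to limits $w_{xy}$. We claim that
\begin{equation}
\mathbb{E}(u^*-w_{xy}\mid c_x=+)=O(\alpha),\qquad
\mathbb{E}(u^*-w_{xy}\mid c_x=-)=O(\alpha'). \label{def}
\end{equation}

Suppose that the $k^n$ messages sent by the $n$-th generation of a branch are
$u^*-\Delta_i$, and write the message leaving its top as $u^*-\Psi(\Delta)$. If
only one $\Delta_i$ is nonzero, $\Psi$ is the $n$-th iterate of
$t\mapsto u^*-f(h^*-t)$. This map is a $\theta$-contraction with derivative
$f'(h^*)$ at $0$, so its $n$-th iterate is at most $Cf'(h^*)^nt$. Since
$kf'(h^*)<1$, we can fix $n$ with $Ck^nf'(h^*)^n\leq1/2$. As $\Psi$ is smooth,
\[
\Psi(\Delta)\leq\frac1{2k^n}\sum_i\Delta_i+C'\sum_{i<i'}\Delta_i\Delta_{i'}.
\]
Let $e_j=\mathbb{E}(u^*-w_{xy}^{(j)}\mid c_x=+)$. With probability
$1-O(\alpha)$ the color does not change in the first $n$ generations, and given
this event the $\Delta_i$ are independent. Hence
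\[
e_{j+n}\leq e_j/2+C''e_j^2+C''\alpha.
\]
Since $e_0=0$, induction gives $e_{jn}\leq4C''\alpha$ for small $\alpha$. The
other color is treated in the same way, and (\ref{def}) follows.

The families of messages $u_{xy}$ with $w_{xy}\leq c_xu_{xy}\leq u^*$ form an
order interval. The monotone map
\[
u_{xy}\mapsto f\Big(\sum_{z\sim x,\ z\neq y}u_{zx}\Big)
\]
sends this interval into itself. Iterating it from the largest element, we get a
boundary law which is an equivariant function of the coloring. Its distribution
is therefore ergodic. By (\ref{def}) it has messages of both signs, so it is not
$\delta_\pm$. Keep $\alpha'$ fixed and let $\alpha\to0$. The density of the
color $+$ tends to $1$, so by (\ref{def}) the distribution tends to $\delta_+$.
The case of $\delta_-$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Poulsen}]
We use the following remark. Under an invariant measure, an invariant event can
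be approximated by local events, and these can be moved arbitrarily far into any
half-tree. So the event agrees almost surely with a tail event, and also with an
event depending only on the given half-tree.

We first show that the ergodic measures are dense among the invariant
probability measures on $\M$. By the Krein--Milman theorem and Lemma \ref{Plus},
it suffices to approximate a finite convex combination $\sum_jt_j\nu_j$, where
all $t_j>0$ and the $\nu_j$ are ergodic and different from $\delta_\pm$.

The star law $m_j$ of $\nu_j$ is carried by the open cube. Indeed, $h_{xy}=h^*$
forces $h_{zx}=h^*$ for every $z\sim x$, $z\neq y$. These events have equal
probabilities, so they coincide almost surely. Since $d\geq3$, such relations
link any two oriented bonds. Thus $h_{xy}=h^*$ almost surely implies
$h\equiv h^*$, an event of probability $0$. The same holds for $-h^*$.

Let $\tilde m$ be the restriction of $\sum_jm_j$ to a compact subset of the open
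cube which every $m_j$ charges. Take $\hat m$ from Lemma \ref{Connect}, and let
$\hat\nu$ be an invariant measure whose star law is $\hat m$, symmetrized and
normalized. For $0<\eta<1/3$ put
\[
\nu=(1-\eta)\sum_jt_j\nu_j+\eta\hat\nu,
\]
and let $m$ be the star law of $\nu$.

Suppose that $A$ is compatible with $m$. Under $\nu_j$, almost surely all
half-bonds of the tree have their types on the same side of $A$, and by
ergodicity this side is not random. By Lemma \ref{Connect} it is the same for
all $j$. Hence
\begin{equation}
m(\text{all types lie in }A)\in[0,\eta]\cup[1-\eta,1]. \label{side}
\end{equation}

Now cut each bond independently with a small probability $\pi>0$, and let $F$ be
the set of cut bonds. Given $F$, sample the stars in the cluster of the root
from $\nu$. Across each cut bond, sample the stars of the next cluster from
$\nu$ conditioned on the type of that bond, independently of everything else,
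and so on. The result is a boundary law. Given $F$, the stars of each cluster
have their $\nu$-distribution, and the two sides of each cut bond are
conditionally independent given its type. This description does not involve the
root. So the resulting measure $\nu^{\pi}$ on $\M$ is invariant, and
$\nu^{\pi}\to\nu$ as $\pi\to0$. The star at any vertex has law $m$ and is
independent of $F$.

Let $Y$ be an invariant event for $\nu^{\pi}$. It is independent of $F$, because
$F$ is ergodic. Condition on a given oriented bond being cut. By the remark
above, $Y$ is determined by each of the two half-trees, and these are
conditionally independent given the type of the bond. So $Y$ agrees almost
surely with the event that this type belongs to some set $A$. By invariance the
same $A$ serves for all oriented bonds, and in particular it can be taken
symmetric. With positive probability all $d$ bonds at a vertex are cut. So $A$
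is compatible with $m$, and $\nu^{\pi}(Y)$ is the probability in (\ref{side}).

Thus every invariant event has $\nu^{\pi}$-probability at most $\eta$ or at
least $1-\eta$. Those of the first kind are closed under countable unions, so up
to null sets there is a largest one. Conditioning $\nu^{\pi}$ on its complement
gives an ergodic measure. Letting $\pi$ and $\eta$ tend to $0$, we obtain the
required approximation.

Finally we pass to Gibbs states. The map $\nu\mapsto\mu=\int\mu_h\,\nu(dh)$ is
continuous. It takes the invariant measures on $\M$ onto the invariant Gibbs
states, because the decomposition of an invariant state is unique, and hence
invariant.

This map preserves ergodicity. Indeed, by (\ref{step}), events in two balls at
distance $n$ have $\mu_h$-covariance at most $\theta^n$. Approximate a
$\mu$-invariant event $Y$ by a local event and by a distant copy of it. This
gives $\int\mu_h(Y)(1-\mu_h(Y))\,\nu(dh)=0$. So $h\mapsto\mu_h(Y)$ is an
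invariant function with values $0$ and $1$, and it is constant when $\nu$ is
ergodic. Therefore the ergodic Gibbs states are dense.

The invariant probability measures on spin configurations form a metrizable
Choquet simplex, whose extreme points are the ergodic measures. The invariant
Gibbs states are a closed face of it. Indeed, an invariant measure dominated by
a multiple of an invariant Gibbs state has an invariant density. This density is
tail measurable by the remark, so the measure is Gibbs. The face contains
$\mu^+\neq\mu^-$ and has dense extreme points, so it is the Poulsen simplex.
\end{proof}

\end{document}
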